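# Short proofs of the Liu–Weselcouch theorems on $P$-partition generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Weselcouch used Hopf algebras to show that the $P$-partition generating function of a naturally labeled poset determines the number of ideals with $k$ elements, $i$ maximal elements, and $j$ minimal elements in the complement. This settled the antichain conjecture of McNamara and Ward. We prove their theorem with one sorting bijection and the binomial theorem. The same bijection gives their theorem on Greene shapes. We also give shorter proofs that posets of width two and posets of nearly hook shape are determined by their generating functions.

## 1. Introduction

All posets are finite. For a poset $P$ with $n$ elements, let

$$K_P=\sum_{\sigma}\ \prod_{p\in P}x_{\sigma(p)},$$

where $\sigma$ runs over the weakly order-preserving maps $P\to\{1,2,\dots\}$. For $D\subseteq[n-1]$, the *fundamental quasisymmetric function* $F_D$ is the sum of $x_{i_1}\cdots x_{i_n}$ over all $i_1\le\dots\le i_n$ with $i_j<i_{j+1}$ for $j\in D$. The *support* of $K_P$ is the set of functions $F_D$ that occur when $K_P$ is expanded in this basis.

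Let $\operatorname{anti}_{k,i,j}(P)$ be the number of $k$-element order ideals $I$ such that $I$ has $i$ maximal elements and $P\setminus I$ has $j$ minimal elements. Let $a_k(P)$ be the largest size of a union of $k$ antichains. Greene [2] showed that $(a_1,a_2-a_1,\dots)$ is a partition. Its conjugate is the *shape* of $P$.

The following results are due to Liu and Weselcouch [4, Theorems 3.3, 3.11, 4.6, 4.7 and 4.15].

**Theorem A (main theorem).** If $K_P=K_Q$, then $\operatorname{anti}_{k,i,j}(P)=\operatorname{anti}_{k,i,j}(Q)$ for all $k,i,j$. In particular, $P$ and $Q$ have the same number of antichains of each size.

**Theorem B.** The support of $K_P$ determines the shape of $P$.

**Theorem C.** If $P$ has width at most two and $K_P=K_Q$, then $P\cong Q$.

**Theorem D.** If $P$ has shape $(h,1,\dots,1)$ and $K_P$, $K_Q$ have the same support, then $P\cong Q$.

**Theorem E.** If $P$ has shape $(h,2,1,\dots,1)$ and $K_P=K_Q$, then $P\cong Q$.

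### Previous proofs

McNamara and Ward [5] showed that $K_P$ determines the height, the width, and the numbers of minimal and maximal elements. They conjectured the statement about antichains.

The proof of Theorem A in [4] first counts linear extensions with certain exact descent sets. From these counts it builds linear functionals on quasisymmetric functions that detect the number of maximal or minimal elements. It then combines the functionals with the coproduct, using the Hopf morphism from posets to quasisymmetric functions.

Theorems C and E are proved in [4] by inductions with several cases each. Lesnevich and McNamara [3, Theorem 3.12] extended Theorem B to containment of supports. I know of no proofs of Theorems A, C and E other than those in [4].

### What is new

The contribution of this paper is the proofs.

- **Theorem A** is proved from the definition of $K_P$ in Section 2. We cut a linear extension into four blocks that are increasing, decreasing, decreasing and increasing. No Hopf algebra, auxiliary functional or cited theorem is needed.
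- **Theorem C** follows from one application of the reflection principle. The proof gives more: $\binom{n+2}{2}$ specified coefficients of $K_P$ already distinguish the $n$-element posets of width at most two from one another.
- **Theorem E** is proved by one direct reconstruction, without induction and without Theorem C.

Sorting blocks to obtain a linear extension is the classical device of Stanley's theory [6]. Words with increasing and decreasing blocks also appear, as an existence argument, in the proof of Theorem B in [4]. Our observation is that counting such words proves Theorem A.

Our proofs of Theorems B and D are streamlined versions of those in [4]. We do not revisit the constructions in [4, §5] of non-isomorphic posets with equal generating functions.

## 2. Proof of the main theorem

A *layering* of $P$ is a sequence $(X_1,\dots,X_m)$ of disjoint, possibly empty sets with union $P$, such that each $X_1\cup\dots\cup X_i$ is an ideal. A *type* is a sequence $\tau$ of nonnegative integers with sum $n$, some of which are marked with a star. Let $N_\tau(P)$ be the number of layerings whose layers have the sizes listed in $\tau$ and whose marked layers are antichains.

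**Lemma 1.** $K_P$ determines every $N_\tau(P)$. The support of $K_P$ determines whether $N_\tau(P)>0$.

*Proof.* Label $P$ by $1,\dots,n$ so that $p<_Pq$ implies $p<q$. Given a layering counted by $N_\tau(P)$, write each unmarked layer in increasing order and each marked layer in decreasing order, and concatenate. The result is a linear extension. Conversely, the prefixes of a linear extension are ideals, and any decreasing block in it is an antichain.

So $N_\tau(P)$ counts the linear extensions that, when cut into blocks of sizes $\tau$, increase on the unmarked blocks and decrease on the marked ones. This is a condition on the descent set alone. If $\beta_P(D)$ is the number of linear extensions with descent set $D$, then

$$N_\tau(P)=\sum_{D\in\mathcal D_\tau}\beta_P(D),\tag{1}$$

where the family $\mathcal D_\tau$ depends only on $\tau$.

When $\tau$ has no marks, $N_\tau(P)$ is the coefficient of $x_1^{\tau_1}\cdots x_m^{\tau_m}$ in $K_P$, and $D\in\mathcal D_\tau$ means that $D$ consists of partial sums of $\tau$. In this case (1) says that $K_P=\sum_D\beta_P(D)F_D$, which is the expansion of Stanley and Gessel [6, 1], and inclusion–exclusion recovers $\beta_P$ from $K_P$. Both assertions now follow from (1). ∎

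**Proof of Theorem A.** Consider a layering of type $(k-r,\ r^*,\ s^*,\ n-k-s)$. It amounts to a $k$-element ideal $I=X_1\cup X_2$, a set $X_2$ of $r$ maximal elements of $I$, and a set $X_3$ of $s$ minimal elements of $P\setminus I$. By the binomial theorem,

$$\sum_{i,j}\operatorname{anti}_{k,i,j}(P)\,y^iz^j=\sum_{r=0}^{k}\sum_{s=0}^{n-k}N_{(k-r,\,r^*,\,s^*,\,n-k-s)}(P)\,(y-1)^r(z-1)^s .$$

By Lemma 1, $K_P$ determines the right side.

Taking maximal elements is a bijection from ideals to antichains. Hence the number of $i$-element antichains is $\sum_{k,j}\operatorname{anti}_{k,i,j}(P)$. ∎

This completes the proof of the main theorem. The remaining sections prove Theorems B–E.

## 3. The shape

**Proof of Theorem B.** By Lemma 1, it suffices to show that $a_k(P)$ is the largest total size of the marked layers in a layering with $k$ marked layers. This total is clearly at most $a_k(P)$.

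Conversely, let $S$ be a union of $k$ antichains. For $p\in P$, let $g(p)$ be the largest size of a chain in $S$ lying strictly below $p$. Then $g\le k$ on $P$ and $g\le k-1$ on $S$. Put $p$ in layer $2g(p)+2$ if $p\in S$, and in layer $2g(p)+1$ otherwise.

If $p<q$ in $P$, then $g(p)\le g(q)$, with strict inequality when $p\in S$. So we have a layering with $2k+1$ layers, and its $k$ even layers are antichains with union $S$. ∎

## 4. Width two

For $0\le s\le t\le n$, let $f_P(s,t)$ count the chains of ideals $I_s\subset I_{s+1}\subset\dots\subset I_t$ with $|I_k|=k$. This number is $N_{(s,1,\dots,1,n-t)}(P)$, a coefficient of $K_P$. Since $K_P$ determines the width by Theorem A, the next result implies Theorem C.

**Theorem C′.** If $P$ and $Q$ are $n$-element posets of width at most two and $f_P=f_Q$, then $P\cong Q$.

*Proof.* We use the standard planar picture of the lattice of ideals, as in [4]. By Dilworth's theorem, $P$ is a disjoint union of two chains $C_1,C_2$. Draw each ideal $I$ as a point on level $|I|$, at horizontal position $|I\cap C_2|-|I\cap C_1|$. Ideals on consecutive levels are nested exactly when their positions differ by one, and we then call them *neighbors*. This diagram determines the lattice of ideals. It therefore determines $P$, which is isomorphic to the poset of ideals with exactly one lower neighbor.

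Each level occupies positions $\ell,\ell+2,\dots,r$ without gaps. Indeed, if $I$ is to the left of $I'$ on one level, then $I\setminus I'\subseteq C_1$ and $I'\setminus I\subseteq C_2$. Adding any initial segments of these two chains to $I\cap I'$ gives an ideal.

Every point has a neighbor on each adjacent level. So $\ell$ and $r$ each change by $\pm1$ in *step $k$*, the passage from level $k-1$ to level $k$. A step therefore widens the diagram symmetrically, narrows it symmetrically, or *shifts* it left or right. The level sizes $f_P(k,k)$ determine everything except the directions of the shifts.

If a level is a single point, we may reflect the part of the diagram above it without changing the lattice. Allowing such reflections, choose diagrams of $P$ and $Q$ that agree on as many initial levels as possible. Suppose that they first differ on level $t$. Then step $t$ is a shift in both diagrams, in opposite directions.

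Let $s<t$ be largest such that level $s$ is a single point or step $s$ is a shift. It exists because level $0$ is a single point. Levels $s,\dots,t-1$ are symmetric about a common vertical axis. If level $s$ were a single point, a reflection would make the diagrams agree through level $t$. So step $s$ is a shift, and each of the levels $s,\dots,t-1$ has at least two points.

In a shift, each point of either level has two neighbors on the other level, except for one endpoint, which has one. Let $a$ be the exceptional point of level $s$ for step $s$. Let $b$ be the exceptional point of level $t-1$ for step $t$. The point $a$ is the same in both diagrams, while $b$ is the left endpoint in one and the right endpoint in the other.

Let $m(u,v)$ count the upward paths from $u$ on level $s$ to $v$ on level $t-1$. In either diagram,

$$
\begin{aligned}
f(s-1,t)&=\sum_{u,v}(2-\delta_{ua})\,m(u,v)\,(2-\delta_{vb})\\
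&=4\sum_{u,v}m(u,v)-2\sum_v m(a,v)-2\sum_u m(u,b)+m(a,b).
\end{aligned}
$$

By symmetry, the first three terms are the same for $P$ and $Q$.

The last term is not. A path from $a$ to the endpoint on the opposite side has a point on the axis, because the axis has an integer position. Reflect the path after its first such point. This gives an injection into the paths from $a$ to the endpoint on the same side. The injection misses the path along the boundary, which never meets the axis. Thus $f_P(s-1,t)\ne f_Q(s-1,t)$, a contradiction. ∎

Theorem 4.6 of [4] also records that the partition into two chains is unique when $P$ is not a nontrivial ordinal sum. This holds because the incomparability graph is then connected, and such a partition is a proper two-coloring of that graph.

## 5. Hooks and nearly hook shapes

Write ${\downarrow}p=\{q:q\le p\}$ and ${\uparrow}p=\{q:q\ge p\}$. The *height* $\operatorname{ht}p$ and the *coheight* $\operatorname{cht}p$ are the largest sizes of chains in ${\downarrow}p$ and ${\uparrow}p$, respectively. Let $h$ and $w$ be the largest sizes of a chain and an antichain in $P$. The shape of $P$ has first part $h$ and has $w$ parts.

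The invariants in the next lemma come from [5] and [4, §3.2]. We derive them from Section 2.

**Lemma 2.**

(a) The support of $K_P$ determines the multiset of pairs $(\operatorname{ht}p,\operatorname{cht}p)$.

(b) $K_P$ determines the generating functions of the dual of $P$ and of the subposets $\{\operatorname{ht}>i\}$ and $\{\operatorname{cht}>j\}$.

(c) $K_P$ determines the multiset of pairs $(|{\downarrow}p|,\operatorname{cht}p)$ and the multiset of numbers $|{\uparrow}p|$.

*Proof.* (a) Consider layerings with $i$ marked layers, then one unmarked layer, then $j$ marked layers. The middle layer must contain every $p$ with $\operatorname{ht}p>i$ and $\operatorname{cht}p>j$. It contains nothing else if we fill the first $i$ layers by height and then the last $j$ layers by coheight. By Lemma 1, the support determines the number of these $p$ for all $i,j$. Now take differences.

(b) For the dual, reverse the layerings. A marked first layer is a set of minimal elements, so giving it the largest possible size forces it to be $\operatorname{Min}P$. The other layers then form an arbitrary layering of $P\setminus\operatorname{Min}P$. Iterate and dualize.

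(c) The set $\{\operatorname{cht}>j\}$ is an ideal. By (b) and the case $i=1$ of Theorem A, $K_P$ determines the sizes of its principal ideals. Take differences in $j$. The last assertion follows by duality. ∎

**Proof of Theorem D.** By Theorem B, both posets have the same hook shape, so $n=h+w-1$. A longest chain $C$ and a largest antichain therefore cover the poset, and the complement of $C$ is an antichain.

An element $p\notin C$ is above exactly the lowest $\operatorname{ht}p-1$ elements of $C$, and below exactly the highest $\operatorname{cht}p-1$. The elements of $C$ account for the pairs $(i,h+1-i)$ in Lemma 2(a). The remaining pairs thus determine the poset. ∎

**Proof of Theorem E.** By Theorem B, both posets satisfy $n=h+w$. We reconstruct $P$, calling data *known* when they are determined by $K_P$. The choice of the antichain $A$, and the idea of comparing heights with sizes of principal ideals, are taken from [4].

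**Step 1: cut along an antichain.** Let $A$ and $B$ be antichains of size $w$. Every element of $A\cup B$ is maximal or minimal in $A\cup B$, and the elements of $A\cap B$ are both. Hence

$$|\operatorname{Max}(A\cup B)|+|\operatorname{Min}(A\cup B)|\ge 2w,$$

and $\operatorname{Max}(A\cup B)$ has size $w$. So the ideals generated by antichains of size $w$ are closed under union. From now on, let $A$ be the antichain of size $w$ that generates the largest of these ideals.

Write $P=L\sqcup A\sqcup U$, where $L$ and $U$ consist of the elements strictly below and strictly above some element of $A$. A marked layer of size $w$ with as few elements as possible after it must be $A$. The earlier layers then partition $L$ and the later layers partition $U$. By Lemma 1, $K_L$ and $K_U$ are known.

Put $l=|L|$ and $u=|U|$, so that $l+u=h$. A longest chain misses at most one element of $L\cup U$, and so it contains $L$ or $U$.

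It is known whether $U$ lies in a longest chain. By Theorem A we know whether $L$ and $U$ are chains, and this settles the question unless both are chains and $U\neq\varnothing$. In that case, let $y$ be the least element of $U$. The question is whether $\operatorname{ht}y=l+1$. The element $y$ is above at least two elements of $A$, since otherwise exchanging it for the one below it would enlarge the ideal generated by $A$. So $y$ is the only element $p$ of coheight $u$ with $\operatorname{ht}p\ne|{\downarrow}p|$. Comparing the multisets in Lemma 2(a) and (c) gives $\operatorname{ht}y$.

After dualizing if necessary, we may thus assume that $U$ lies in a longest chain $C$. The extremal choice of $A$ will not be used again.

Since $U$ extends to a longer chain by an element of $A$, we have $l\ge1$. Let $x$ be the element of $L\setminus C$, or the top of $L$ if $L\subseteq C$. The other elements $c_1<\dots<c_{l-1}$ of $L$ form an initial segment of $C$. They lie below all of $U$, and $c_i$ has height $i$ and coheight $h+1-i$.

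Put $e=\operatorname{ht}x$. If $L$ is a chain, then $x$ is its top, since otherwise $x$ would extend $C$. If $L$ is not a chain, then $e$ is the one height that occurs twice in $L$. In this case the elements of $L$ incomparable with $x$ are $c_e,\dots,c_{e+d-1}$, where $d$ is the number of two-element antichains in $L$. So the poset $L$, with $x$ distinguished, is known.

**Step 2: find the lower sets.** The multiset of triples

$$(\operatorname{ht}p,\ |{\downarrow}p|,\ \operatorname{cht}p),\qquad p\in L\cup A,$$

is known. To see this, fix a coheight $r$. Lemma 2 gives the list of heights and the list of sizes $|{\downarrow}p|$ of the elements with this coheight. If $r\le u$, exactly one of these elements lies in $U$. It contributes a largest entry to each list, because both statistics are at least $l+1$ on $U$ and at most $l+1$ elsewhere. Delete these entries. For $p\in L\cup A$, the set ${\downarrow}p\setminus\{x\}$ is a chain, so $|{\downarrow}p|-\operatorname{ht}p\in\{0,1\}$. Sorting the two lists therefore pairs them correctly.

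The triples of the $c_i$ are known, and that of $x$ is $(e,e,\operatorname{cht}x)$. So we know the triples of the elements of $A$, up to the removal of one triple that starts with $(e,e)$.

For $a\in A$, the *lower set* ${\downarrow}a\setminus\{a\}$ is an ideal of $L$. The possibilities are:

| lower set of $a$ | $(\operatorname{ht}a,\ \lvert{\downarrow}a\rvert)$ |
|---|---|
| $\{c_1,\dots,c_i\}$ with $i\ge0$ | $(i+1,\ i+1)$ |
| $\{c_1,\dots,c_i,x\}$ with $i\ge e$ | $(i+1,\ i+2)$ |
| $\{c_1,\dots,c_{e-1},x\}$ | $(e+1,\ e+1)$ |

Thus the triple of $a$ determines its lower set, except that it does not distinguish ${\downarrow}c_e$ from ${\downarrow}x$. This ambiguity arises only if $e\le l-1$.

**Step 3: resolve the ambiguity.** Suppose $e\le l-1$, and put $c=c_e$. The generating function of $R=\{\operatorname{ht}\ge e\}$ is known. For $z\in\operatorname{Min}R$, let $S_z$ be the set of elements that become minimal when $z$ is deleted from $R$. Let $T_z$ be the multiset of their coheights.

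The elements of $S_z$ have height $e+1\le l$, so they lie in $L\cup A$. Hence $S_z$ is empty unless $z\in\{c,x\}$, and for these two $z$ it consists of the elements with lower set ${\downarrow}z$. In particular, the multiset union of $T_c$ and $T_x$ is known from Step 2.

Among the layerings of $R$ into antichains $X_1,\dots,X_{n+2}$ with $|X_1|=1$, take one for which

$$(|X_2|,\ |X_{n+2}|,\ |X_{n+1}|,\dots,|X_3|)$$

is lexicographically largest. (A similar greedy choice is used in [5, Proposition 4.2].) These sizes are known by Lemma 1. If $X_1=\{z\}$, then $|S_z|$ is as large as possible and $X_1\cup X_2=\operatorname{Min}R\cup S_z$. Moreover, $X_{n+3-r}$ consists of the remaining elements of coheight $r$, for $1\le r\le n$.

So we know the coheights in $\{\operatorname{ht}>e\}\setminus S_z$, and Lemma 2(a) gives $T_z$. This multiset equals $T_c$ or $T_x$. Hence the unordered pair $\{T_c,T_x\}$ is known.

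We may assume that $T_c\ge T_x$ lexicographically, when both are listed in decreasing order:

- If $x$ lies on a longest chain, that chain misses $c$ and contains the rest of $L\cup U$. We may then exchange the roles of $x$ and $c$.
- Otherwise, every entry of $T_x$ is less than $h-e$. The successor of $c$ in $C$ is not above $x$, so it contributes $h-e$ to $T_c$.

Thus $T_c$ and $T_x$ are known individually. Removing the known contribution of $L$ leaves the contributions of $A$.

**Step 4: find the elements above $x$.** We now know the multiset of lower sets of the elements of $A$. For the elements of $A$ above $x$, we also know the corresponding coheights. In particular, each $|{\uparrow}c_i|$ is known.

By Lemma 2, the polynomial

$$\sum_{p\in P}\left(q^{|{\uparrow}p|}-q^{\operatorname{cht}p}\right)$$

is known. Elements of $A\cup U$ contribute zero, because ${\uparrow}p$ is then a chain. The contributions of the $c_i$ are known. Hence $q^{|{\uparrow}x|}-q^{\operatorname{cht}x}$ is known.

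If this binomial is nonzero, it gives $|{\uparrow}x|$, and hence the number $t$ of elements of $U$ above $x$. If it is zero, then ${\uparrow}x$ is a chain containing exactly one $a\in A$, and $t=\operatorname{cht}a-1$. In both cases the poset ${\uparrow}x$ is known, and so is $\operatorname{cht}x$. We can therefore remove the triple of $x$ in Step 2.

We now know the multiset of pairs (lower set of $a$, $\operatorname{cht}a$) for $a\in A$. Each $a$ is below exactly the top $\operatorname{cht}a-1$ elements of the chain $U$. The element $x$ is below exactly the top $t$ of them, and each $c_i$ is below all of them. Together with $L$, this determines $P$. ∎

**Remark.** In the arXiv version of [4], the last paragraph of the proof of Theorem 4.15 asserts that $P$ is the union of a chain and an antichain whenever $L$ and $U$ are both chains. This fails for the five-element poset with relations $x<a$, $b<y$ and $c<y$, which has shape $(2,2,1)$. The proof above covers such posets.
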